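\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{obs}[equation]{Observation}

\DeclareMathOperator{\inj}{inj}

\title{A Short Proof That Tur\'an Colourings Are Optimal for Hairy Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H_1$ and $H_2$ be graphs of comparable order, each formed by attaching many pendant edges to a non-bipartite graph with a critical edge, and suppose that they are not both $3$-colourable. Hyde, Lee and Noel, building on work of Fox and Wigderson, proved that a natural weighted count of red copies of $H_1$ and blue copies of $H_2$ in a large complete graph is minimized only by Tur\'an colourings. We give a short proof which needs neither the Removal Lemma nor a stability theorem, and quotes only the theorems of Ramsey and Tur\'an. The same proof allows one of the graphs to be exponentially larger than the other.
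\end{abstract}

\section{Introduction}

How few monochromatic copies of a graph $H$ can a red/blue colouring of the edges of a large complete graph contain? This is the ``Ramsey multiplicity'' problem. In its ``off-diagonal'' form~\cite{MossNoel,HLN}, one is given two graphs $H_1$ and $H_2$, and the aim is to minimize a weighted count of the red copies of $H_1$ and the blue copies of $H_2$.

Goodman~\cite{Goodman} showed that a random colouring is asymptotically optimal for the triangle. Conjectures of Erd\H{o}s~\cite{Erdos62} and of Burr and Rosta~\cite{BurrRosta} predicted the same for all cliques and all graphs, respectively, but these were refuted by Thomason~\cite{Thomason} and Sidorenko~\cite{Sidorenko}. Fox~\cite{Fox} found graphs for which one does far better with a \emph{Tur\'an colouring}. In such a colouring, one colour forms a balanced complete multipartite graph with one part too few to contain the graph being counted in that colour.

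Fox and Wigderson~\cite{FW} proved that Tur\'an colourings can be exactly optimal, and they called a graph a \emph{bonbon} if it has no other optimal colourings on large vertex sets. Hyde, Lee and Noel~\cite{HLN} introduced the off-diagonal counterpart, a \emph{bonbon pair}; the precise weights are given in Section~\ref{sec:prelims}. To state their results, call an edge of $F$ \emph{critical} if deleting it lowers the chromatic number $\chi(F)$. A \emph{$t$-hairy $F$} consists of $F$ together with $t$ new vertices, each joined to exactly one vertex of $F$. We write $v(H)$ for the number of vertices of $H$.

\begin{thm}[Fox and Wigderson~\cite{FW}]
\label{th:FW}
If $F$ is a connected graph with a critical edge and $\chi(F)\geq4$, then every $t$-hairy $F$ with $t$ sufficiently large is a bonbon.
\end{thm}

\begin{thm}[Hyde, Lee and Noel~\cite{HLN}]
\label{th:HLN}
Suppose that $F_1$ and $F_2$ are non-bipartite, that both have a critical edge and that $\chi(F_1)+\chi(F_2)\geq7$. For each $q\in(0,1]$ there is a $t_0=t_0(F_1,F_2,q)$ with the following property. If $H_i$ is a $t_i$-hairy $F_i$ with $t_i\geq t_0$ for $i\in\{1,2\}$, and
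\[\min\{v(H_1),v(H_2)\}\geq q\cdot\max\{v(H_1),v(H_2)\},\]
then $(H_1,H_2)$ is a bonbon pair.
\end{thm}

Our purpose is to give a short proof of Theorem~\ref{th:HLN}. It yields the following stronger statement with no extra work. All logarithms are to base $2$.

\begin{thm}
\label{th:main}
For $F_1$ and $F_2$ as in Theorem~\ref{th:HLN}, there is a $C=C(F_1,F_2)$ with the following property. If $H_i$ is a $t_i$-hairy $F_i$ for $i\in\{1,2\}$, and
\[\min\{t_1,t_2\}\geq C\log\max\{v(H_1),v(H_2)\},\]
then $(H_1,H_2)$ is a bonbon pair.
\end{thm}

To deduce Theorem~\ref{th:HLN}, let $h=\max\{v(H_1),v(H_2)\}$. Then $h\geq t_0$, and so $t_i\geq qh-v(F_i)\geq C\log h$ once $t_0$ is large enough. Theorem~\ref{th:FW} is the case $H_1=H_2$. The logarithm in Theorem~\ref{th:main} is necessary: it follows from~\cite[Theorem~5.4]{HLN} that $(H_1,H_2)$ is not a bonbon pair if $t_1$ exceeds a suitable constant multiple of $(\chi(F_1)-1)^{t_2}$.

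The proofs in~\cite{FW} and~\cite{HLN} both use a stability theorem to find an approximate Tur\'an partition, which they then improve in many stages. In~\cite{HLN}, this also involves the Graph Removal Lemma and a chain of seven auxiliary parameters. We never construct an approximate partition, and we make three changes instead.
\begin{itemize}
\item A single inequality shows that, up to swapping the colours, most vertices have red degree nearly as large as in the Tur\'an colouring.
\item Ramsey's Theorem, applied to the vertices of this kind in a red neighbourhood, then bounds the \emph{maximum} red degree.
\item Recolouring one edge shows that the ends of \emph{every} blue edge have nearly disjoint red neighbourhoods. The exact partition can be read off from this.
\end{itemize}

Several ingredients come from~\cite{FW} and~\cite{HLN}. These are the use of pendant edges to penalize large degrees, the classification of vertices by degree together with a count of the edges between the classes, the cloning of a vertex (an idea of Zykov~\cite{Zykov}), the rooting of $F_1$ at its hairiest vertex and the recolouring of the image of a critical edge. We prove everything that we need about them.

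Section~\ref{sec:prelims} contains the definitions and classical tools. We bound the maximum red degree in Section~\ref{sec:degrees} and complete the proof in Section~\ref{sec:exact}. Section~\ref{sec:concl} mentions two open problems.

\section{Definitions and Tools}
\label{sec:prelims}

A \emph{copy} of $H$ in $G$ is an injective homomorphism from $H$ to $G$. If $G$ has $n$ vertices, then $t_{\inj}(H,G)$ is the number of copies divided by $(n)_{v(H)}$, where $(z)_c:=z(z-1)\cdots(z-c+1)$. Let $k(H)$ be the number of components of $H$. A \emph{Tur\'an graph} is a complete multipartite graph whose part sizes differ by at most one.

\begin{defn}[Hyde, Lee and Noel~\cite{HLN}]
Given graphs $H_1$ and $H_2$, each with at least one edge, let
\[m(G):=(\chi(H_2)-1)^{v(H_1)-k(H_1)}\,t_{\inj}(H_1,G)+(\chi(H_1)-1)^{v(H_2)-k(H_2)}\,t_{\inj}(H_2,\overline{G}).\]
Call $(H_1,H_2)$ a \emph{bonbon pair} if the following holds for all large $n$: whenever $G$ minimizes $m$ among $n$-vertex graphs, $G$ is a Tur\'an graph with $\chi(H_1)-1$ parts or $\overline{G}$ is a Tur\'an graph with $\chi(H_2)-1$ parts.
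\end{defn}

We quote two results. Ramsey's Theorem~\cite{Ramsey} states that, for any graphs $F$ and $F'$, every red/blue colouring of a sufficiently large complete graph has a red $F$ or a blue $F'$. Tur\'an's Theorem~\cite{Turan} states that a $K_{r+1}$-free graph on $s$ vertices has at most $(1-1/r)s^2/2$ edges. We also use the following standard form of an argument of Erd\H{o}s~\cite{Erdos64}.

\begin{lem}
\label{lem:box}
Let $V$ be a finite set and let $\mathcal{K}\subseteq V^s$ have size $\mu|V|^s$. Fill an array with $s$ rows and $f$ columns with independent uniformly random elements of $V$. With probability at least $\mu^{f^s}$, every $s$-tuple formed by taking one entry from each row, in order, belongs to $\mathcal{K}$.
\end{lem}

\begin{proof}
If every row has length one, then the probability is $\mu$. Lengthen the rows to $f$, one row at a time. Conditionally on the other rows, such a step changes the probability of success from some $\pi$ to $\pi^f$. By Jensen's Inequality, the unconditional probability after the step is at least the $f$th power of its value before.
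\end{proof}

\section{Proof of Theorem~\ref{th:main}: Degree Structure}
\label{sec:degrees}

Fix $F_1,F_2,H_1$ and $H_2$ as in Theorem~\ref{th:main}. The letters $i$ and $j$ always satisfy $\{i,j\}=\{1,2\}$. Put
\[r_i:=\chi(F_i)-1=\chi(H_i)-1,\qquad f:=\max\{v(F_1),v(F_2)\},\qquad h:=\max\{v(H_1),v(H_2)\}.\]
The hypotheses on the chromatic numbers give
\begin{equation}
\label{eq:gap}
\frac{1}{r_1}+\frac{1}{r_2}\leq\frac56.
\end{equation}
The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $F_1$ and $F_2$, and we take $C$ to be large compared with all of them. Note that $h\geq t_i\geq C\log h\geq C$. The notation $o(\cdot)$ refers to $n\to\infty$ with $H_1$ and $H_2$ fixed, and $n$ is always assumed to be large.

Let $G_1$ minimize $m$ among all graphs on an $n$-element set $V$, and let $G_2:=\overline{G_1}$. We call the edges of $G_1$ \emph{red} and those of $G_2$ \emph{blue}. Give each copy of $H_i$ in $G_i$ the \emph{weight} $\rho_i/(n)_{v(H_i)}$, where $\rho_i:=r_j^{v(H_i)-k(H_i)}$. Thus $m(G_1)$ is the total weight of all copies, and $r_j^{t_i}\leq\rho_i\leq r_j^{t_i+f}$. If the blue graph is a Tur\'an graph with $r_2$ parts, then there is no blue $H_2$ and the red density of $H_1$ is $1/\rho_1+o(1)$. Hence
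\begin{equation}
\label{eq:total}
m(G_1)\leq1+o(1).
\end{equation}

Let $d_i(v)$ be the degree of $v$ in $G_i$, and define the \emph{normalized degree}
\[x_i(v):=\frac{r_j\,d_i(v)}{n}.\]
In the colouring just described, $x_1(v)=1+o(1)$ for every $v$. In any colouring, we have $x_1(v)/r_2+x_2(v)/r_1=1-1/n$, and so \eqref{eq:gap} gives
\begin{equation}
\label{eq:oneLarge}
\max\{x_1(v),x_2(v)\}\geq7/6\quad\text{for all }v\in V.
\end{equation}
For $w\in V(F_i)$, let $p(w)$ be the number of new vertices of $H_i$ attached to $w$. All of our lower bounds on weight come from the next observation.

\begin{obs}
\label{obs:extend}
The copies of $H_i$ in $G_i$ which extend a given copy $\varphi$ of $F_i$ in $G_i$ have total weight at least
\[\Bigg(\prod_{w\in V(F_i)}x_i(\varphi(w))^{p(w)}-o(1)\Bigg)n^{-v(F_i)}.\]
\end{obs}

\begin{proof}
There are $\prod_w d_i(\varphi(w))^{p(w)}$ extensions of $\varphi$ to a homomorphism from $H_i$ to $G_i$. All but $o(n^{t_i})$ of them are injective, and each of these has weight at least $(r_j/n)^{t_i}n^{-v(F_i)}$.
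\end{proof}

This section is devoted to the following bound.

\begin{lem}
\label{lem:maxDegree}
Possibly after exchanging the indices $1$ and $2$, every $v\in V$ satisfies $x_1(v)^{t_1}\leq h^{O(1)}$.
\end{lem}

We first show that the vertices with large degree in a given colour span few cliques of that colour. The theorems of Ramsey and Tur\'an then determine the degree of a typical vertex. Finally, a vertex with large red degree would form too many red copies of $H_1$ with its typical neighbours.

\subsection{Sampling Vertices of Large Degree}

Define
\[L:=f^{f+2},\qquad\delta_i:=\frac{L\log h}{t_i},\qquad U_i:=\{v\in V:x_i(v)\geq1+\delta_i\}.\]
We have $1/h\leq\delta_i\leq L/C\leq1/24$. In particular, $U_1\cup U_2=V$ by \eqref{eq:oneLarge}. For $S\subseteq V$ and a graph $F$, let $\tau_i(F,S)$ be the number of copies of $F$ in $G_i[S]$ divided by $n^{v(F)}$. For $S,S'\subseteq V$, let $e_i(S,S')$ count the ordered pairs in $S\times S'$ which are adjacent in $G_i$.

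\begin{lem}
\label{lem:few}
Both $\tau_i(F_i,U_i)$ and $\tau_i(K_{r_i+1},U_i)$ are at most $h^{-f-1}$.
\end{lem}

\begin{proof}
Since $(1+\delta_i)^{t_i}\geq2^{\delta_it_i}=h^L$, Observation~\ref{obs:extend} and \eqref{eq:total} give $\tau_i(F_i,U_i)\leq2h^{-L}$. This proves the first bound.

Let $\mu:=\tau_i(K_{r_i+1},U_i)$, and apply Lemma~\ref{lem:box} to the ordered $(r_i+1)$-cliques of $G_i[U_i]$. Partition $F_i$ into $r_i+1\leq f$ independent sets, and assign the vertices of the $a$th set to distinct positions in row $a$. We see that a random map from $V(F_i)$ to $V$ is a homomorphism to $G_i[U_i]$ with probability at least $\mu^{f^f}$. Therefore
\[\mu^{f^f}\leq2h^{-L}+o(1)\leq h^{1-L}\leq h^{-(f+1)f^f}.\qedhere\]
\end{proof}

The next lemma uses the familiar averaging over small subsets, as in~\cite{Erdos62,ErdosSimonovits}.

\begin{lem}
\label{lem:sample}
If $S\subseteq U_i$ and $|S|=\alpha n$, then
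\begin{align}
h^f\tau_j(F_j,S)&\geq\alpha-O(1/h),\label{eq:ramsey}\\
e_j(S,S)/n^2&\geq\alpha^2/r_i-2/h.\label{eq:turan}
\end{align}
\end{lem}

\begin{proof}
Let $Z$ be the intersection of $S$ with a uniformly random $h$-element subset of $V$. Then $\mathbb{E}|Z|=\alpha h$, and any $s$ given vertices all lie in $Z$ with probability at most $(h/n)^s$. So $G_j[Z]$ contains $F_j$ with probability at most $h^f\tau_j(F_j,S)$ and, by Lemma~\ref{lem:few}, $G_i[Z]$ contains $K_{r_i+1}$ with probability at most $1/h$. If neither event occurs, then $|Z|=O(1)$ by Ramsey's Theorem. Hence $\alpha h\leq O(1)+h\big(h^f\tau_j(F_j,S)+1/h\big)$, which gives \eqref{eq:ramsey}.

If $G_i[Z]$ is $K_{r_i+1}$-free, then $e_j(Z,Z)\geq|Z|^2/r_i-h$ by Tur\'an's Theorem. The other outcomes contribute at most $h^2/h$ to $\mathbb{E}(|Z|^2)$. Therefore
\[(h/n)^2e_j(S,S)\geq\mathbb{E}\,e_j(Z,Z)\geq\mathbb{E}(|Z|^2)/r_i-2h\geq\alpha^2h^2/r_i-2h,\]
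which gives \eqref{eq:turan}.
\end{proof}

\subsection{Typical Vertices}

Fix a partition $V=V_1\cup V_2$ with $V_i\subseteq U_i$, and let $\alpha_i:=|V_i|/n$. Everything so far is symmetric in the two indices, so we may assume from now on that $\alpha_2\geq1/2$. The next lemma plays the part of~\cite[Claims~3.3 and~3.4]{FW}, but it also bounds red degrees from below.

\begin{lem}
\label{lem:typical}
There are a positive constant $M=O(1)$ and a set $T\subseteq U_2$ such that $|V\setminus T|\leq n/(2r_2)$ and $x_1(v)\geq1-M\delta_1$ for all $v\in T$.
\end{lem}

\begin{proof}
Measure the surplus and the deficit of the degrees of $V_i$ in $G_j$ by
\[\sigma_i:=\frac1n\sum_{v\in V_i}\max\{x_j(v)-1,0\},\qquad\lambda_i:=\frac1n\sum_{v\in V_i}\max\{1-x_j(v),0\}.\]
Lemma~\ref{lem:few} and \eqref{eq:ramsey}, with $S=U_1\cap U_2$, show that $|U_1\cap U_2|=O(n/h)$. Every vertex of $V_i$ outside of this set has $x_j(v)<1+\delta_j$, and $x_j(v)\leq r_i$ always holds. So
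\[\sigma_i\leq\alpha_i\delta_j+O(1/h).\]
On the other hand, \eqref{eq:turan} with $S=V_i$ gives
\[\frac{\alpha_i+\sigma_i-\lambda_i}{r_i}=\frac{1}{n^2}\sum_{v\in V_i}d_j(v)\geq\frac{\alpha_i^2}{r_i}+\frac{e_j(V_1,V_2)}{n^2}-\frac2h.\]
Add these inequalities for $i=1$ and $i=2$. Since $e_1(V_1,V_2)+e_2(V_1,V_2)=\alpha_1\alpha_2n^2$ and $\alpha_i-\alpha_i^2=\alpha_1\alpha_2$, we obtain
\[\frac{\sigma_1-\lambda_1}{r_1}+\frac{\sigma_2-\lambda_2}{r_2}\geq\alpha_1\alpha_2\left(1-\frac1{r_1}-\frac1{r_2}\right)-\frac4h\geq\frac{\alpha_1}{12}-\frac4h,\]
by \eqref{eq:gap}. Consequently,
\[\frac{\alpha_1}{12}+\frac{\lambda_2}{r_2}\leq\sigma_1+\sigma_2+\frac4h\leq\alpha_1\delta_2+\delta_1+O(1/h).\]
As $\delta_2\leq1/24$ and $1/h\leq\delta_1$, both $\alpha_1$ and $\lambda_2$ are $O(\delta_1)$. Since $\delta_1\leq L/C$, the first of these bounds gives $|V_1|\leq n/(4r_2)$. By the second bound and Markov's Inequality, there is an $M=O(1)$ such that at most $n/(4r_2)$ vertices of $V_2$ have $x_1(v)<1-M\delta_1$. Let $T$ consist of the other vertices of $V_2$.
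\end{proof}

\subsection{From Typical Vertices to All Vertices}

The following is the cloning argument of~\cite[Lemma~2.1]{FW} and~\cite[Lemma~4.1]{HLN}.

\begin{lem}
\label{lem:clone}
For every $v\in V$, the copies whose image contains $v$ have total weight at most $2h/n$.
\end{lem}

\begin{proof}
Denote this total by $m_v$. We have $\sum_vm_v\leq h\cdot m(G_1)$, and so \eqref{eq:total} provides a vertex $u$ with $m_u\leq(1+o(1))h/n$. Given $v\neq u$, recolour $vy$ with the colour of $uy$ for each $y\notin\{u,v\}$. Copies avoiding $v$ are unaffected. Afterwards, the copies containing $v$ but not $u$ have total weight at most $m_u$, and those containing both have total weight $o(1/n)$. Since $G_1$ is optimal, $m_v\leq m_u+o(1/n)\leq2h/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:maxDegree}]
We may assume that $x_1(v)\geq1$. Then the set $S$ of red neighbours of $v$ in $T$ has size at least $n/(2r_2)$. Since $S\subseteq U_2$ and $h$ is large, \eqref{eq:ramsey} gives $\tau_1(F_1,S)\geq h^{-f-1}$.

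Choose $w\in V(F_1)$ with $p(w)\geq t_1/f$. A red copy of $F_1$ in $S$ remains a red copy if the image of $w$ is changed to $v$, and each resulting copy arises at most $n$ times. So there are at least $h^{-f-1}n^{v(F_1)-1}$ red copies of $F_1$ which send $w$ to $v$ and all other vertices into $T$. Since $M\delta_1\leq ML/C\leq1/2$, we have $(1-M\delta_1)^{t_1}\geq4^{-M\delta_1t_1}=h^{-2ML}$. Observation~\ref{obs:extend} and Lemma~\ref{lem:clone} now yield
\[\frac{2h}{n}\geq\frac{h^{-f-1}}{n}\left(x_1(v)^{t_1/f}\,h^{-2ML}-o(1)\right),\]
and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: Exact Structure}
\label{sec:exact}

We now show that $G_2$ is $r_2$-partite, and then that it is balanced and complete. Put
\[r:=r_2,\qquad\varepsilon:=\frac{1}{2r^4},\qquad D:=\left\lfloor\frac{(1+\varepsilon)n}{r}\right\rfloor\geq\frac nr,\qquad X:=\max\Big\{1,\max_{v\in V}x_1(v)\Big\}.\]
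By Lemma~\ref{lem:maxDegree}, we have $X^{t_1}\leq h^{O(1)}$, and so $X\leq2^{O(1)/C}\leq1+\varepsilon/2$. This has two consequences. First, by \eqref{eq:oneLarge}, every vertex has $x_2(v)\geq7/6$. Second, for each $v\in V$, we can fix a set $R(v)\subseteq V$ of size exactly $D$ which contains $v$ and all of its red neighbours. Thus $v$ is joined in blue to every vertex outside of $R(v)$.

\subsection{Recolouring an Edge}

The comparison made in the next proof is that of~\cite[Claim~3.12]{FW} and its analogue in~\cite{HLN}. There it is applied to an edge inside a part of a known partition. Here a greedy choice takes the place of the partition.

\begin{lem}
\label{lem:disjoint}
If $uv$ is blue, then $|R(u)\cap R(v)|<2\varepsilon n$.
\end{lem}

\begin{proof}
Suppose not. We show that recolouring $uv$ red decreases $m$.

Each new red copy of $H_1$ maps exactly one edge onto $uv$, and there are at most $h^2$ choices for the preimages of $u$ and $v$. Place the other vertices of $F_1$ next, and the other vertices of $H_1$ last. At least $t_1-1$ pendant vertices are placed in the last stage, each with at most $Xn/r$ options. So there are at most $h^2(X/r)^{t_1-1}n^{v(H_1)-2}$ new copies. As $\rho_1\leq r^{t_1+f}$, the weight gained is at most
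\[(1+o(1))\,h^2r^{f+1}X^{t_1}n^{-2}\leq h^{O(1)}n^{-2}.\]

To estimate the weight lost, choose vertices $y_1,\dots,y_r$ in turn so that
\begin{align*}
y_a&\notin R(u)\cup R(v)\cup R(y_1)\cup\dots\cup R(y_{a-1})\quad\text{for }1\leq a\leq r-1,\\
y_r&\notin R(y_1)\cup\dots\cup R(y_{r-1}).
\end{align*}
Each of the first $r-1$ steps excludes at most $rD-2\varepsilon n\leq(1-\varepsilon)n$ vertices, and the last step excludes at most $(r-1)D\leq(1-\varepsilon)n$. We obtain a family $\mathcal{K}$ of at least $\varepsilon^rn^r$ ordered blue $r$-cliques whose first $r-1$ vertices are joined in blue to both $u$ and $v$.

Let $wz$ be a critical edge of $F_2$, and partition $F_2-wz$ into independent sets $W_1,\dots,W_r$. As $\chi(F_2)>r$, the vertices $w$ and $z$ lie in the same set, say $W_r$. Map $w$ to $u$ and $z$ to $v$, and map the other vertices of each $W_a$ to the entries in distinct positions of row $a$ of a random array. By Lemma~\ref{lem:box} applied to $\mathcal{K}$, this is a homomorphism from $F_2$ to $G_2$ with probability at least $\varepsilon^{rf^r}$. Hence $\Omega(n^{v(F_2)-2})$ blue copies of $F_2$ use the edge $uv$. By Observation~\ref{obs:extend}, the weight lost is at least
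\[\Omega\big((7/6)^{t_2}\big)\,n^{-2}\geq\Omega\big(h^{C/5}\big)\,n^{-2}.\]
For large $C$, this exceeds the weight gained, contrary to the choice of $G_1$.
\end{proof}

\subsection{Reading Off the Partition}

The next lemma is in the spirit of the Andr\'asfai--Erd\H{o}s--S\'os Theorem~\cite{AES}, but Lemma~\ref{lem:disjoint} allows a direct proof.

\begin{lem}
\label{lem:partite}
The graph $G_2$ is $r$-partite.
\end{lem}

\begin{proof}
Let $s:=\binom r2\cdot2\varepsilon n$, and consider the sets $R(v)$ as $v$ ranges over a blue $r$-clique. By Lemma~\ref{lem:disjoint}, their pairwise intersections have total size at most $s$. So at most $s$ vertices lie in two or more of these sets and, since $rD\geq n$, at most $s$ vertices lie in none of them.

As $(r-1)D<n$, we can greedily choose a blue clique $v_1,\dots,v_r$. For $1\leq a\leq r$, define
\[B_a:=V\setminus\bigcup_{b\neq a}R(v_b).\]
A vertex in none of $B_1,\dots,B_r$ lies in at least two of the sets $R(v_b)$, so there are at most $s$ such vertices. Also, if $y\in B_a$, then replacing $v_a$ by $y$ gives a blue $r$-clique whose sets miss $B_a\setminus R(y)$. Hence $|B_a\setminus R(y)|\leq s$.

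For each $u\in V$, we can therefore choose an index $a=a(u)$ with
\[|R(u)\cap B_a|\geq\frac{n/r-s}{r}\geq s+2\varepsilon n,\]
where the second inequality is equivalent to $(r^3+r)\varepsilon\leq1/r$. Every $y\in B_a$ then satisfies $|R(u)\cap R(y)|\geq2\varepsilon n$. By Lemma~\ref{lem:disjoint}, no such $y$ is a blue neighbour of $u$, and so $B_a\subseteq R(u)$. If $a(u)=a(u')=a$, it follows that $|R(u)\cap R(u')|\geq|B_a|\geq2\varepsilon n$, and so $uu'$ is not blue. Thus $u\mapsto a(u)$ is a proper vertex colouring of $G_2$.
\end{proof}

\subsection{Balancing the Parts}

When $H_1$ is connected, the next lemma is just the convexity of the falling factorial. The proof below also covers disconnected graphs.

\begin{lem}
\label{lem:balance}
Among all disjoint unions of $r$ possibly empty cliques with $n$ vertices in total, any one with the fewest copies of $H_1$ has clique sizes differing by at most one.
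\end{lem}

\begin{proof}
Let $\ell:=v(H_1)$. If the cliques have sizes $z_1,\dots,z_r$, then the number of copies is $P(z):=\sum\prod_{a=1}^r(z_a)_{c_a}$. Here the sum is over all assignments of the components of $H_1$ to the cliques, and $c_a$ is the number of vertices assigned to clique $a$. The polynomial $P$ is symmetric of degree $\ell$, and its homogeneous part of top degree is
\[P^*(z)=\prod_J\big(z_1^{v(J)}+\dots+z_r^{v(J)}\big),\]
where $J$ runs over the components of $H_1$. By symmetry, the left side below vanishes when $z_1=z_2$, and so
\[P(z_1+1,z_2,z_3,\dots,z_r)-P(z_1,z_2+1,z_3,\dots,z_r)=(z_1-z_2)\,Q(z)\]
for a polynomial $Q$ of degree at most $\ell-2$. The part of $Q$ of degree $\ell-2$ is
\[\frac{\partial_1P^*-\partial_2P^*}{z_1-z_2}=\sum_Jv(J)\,\frac{z_1^{v(J)-1}-z_2^{v(J)-1}}{z_1-z_2}\prod_{J'\neq J}\big(z_1^{v(J')}+\dots+z_r^{v(J')}\big).\]
This has non-negative coefficients and, since some component has at least two vertices, the coefficient of $z_1^{\ell-2}$ is at least $1$. Hence $Q(z)\geq z_1^{\ell-2}-o(n^{\ell-2})$ on $[0,n]^r$.

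Now suppose that the clique sizes are $n_1,\dots,n_r$, where $n_1$ is the largest and $n_1\geq n_2+2$. At $z=(n_1-1,n_2,\dots,n_r)$, we have $z_1>z_2$ and $z_1\geq n/r-1$, and so $(z_1-z_2)Q(z)>0$. Moving a vertex from the first clique to the second therefore reduces the number of copies.
\end{proof}

\begin{rem}
The corresponding step in the arXiv version of~\cite{HLN} treats each way of grouping the components separately. We keep them together because a single grouping need not contribute least when the cliques are balanced. For example, if $r=2$, then two components of order $c$ sent to different cliques contribute $2(n_1)_c(n_2)_c$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $C$ large in terms of $F_1$ and $F_2$, and $n$ large in terms of $H_1$ and $H_2$, so that all of the lemmas above hold. By Lemma~\ref{lem:partite}, possibly after exchanging the indices, $V$ has a partition into red cliques $A_1,\dots,A_r$. Let $G'\subseteq G_1$ be the disjoint union of these cliques.

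The complement of a disjoint union of $r$ cliques contains no copy of $H_2$, since $\chi(H_2)=r+1$. Hence $m(G')\leq m(G_1)$, so $G'$ is also optimal, and Lemma~\ref{lem:balance} shows that the sizes of $A_1,\dots,A_r$ differ by at most one. In particular, each part has at least $h$ vertices. Any red edge between two parts would then be the image of a pendant edge in a red copy of $H_1$ whose other edges lie inside one part, and this would give $m(G_1)>m(G')$. So $G_1=G'$. That is, $G_2$ is a Tur\'an graph with $\chi(H_2)-1$ parts.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Theorem~\ref{th:main} and~\cite[Theorem~5.4]{HLN} together show that, for hairy graphs, the bonbon property breaks down when one of $t_1,t_2$ is exponential in the other. We have made no attempt to optimize the base of the exponential.

\begin{ques}
Given $F_1$ and $F_2$, what is the infimum of the constants $C$ for which the conclusion of Theorem~\ref{th:main} holds whenever $t_1$ and $t_2$ are also sufficiently large?
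\end{ques}

Our argument depends on pendant edges through Observation~\ref{obs:extend}, which turns degrees into counts of copies. It therefore does not settle the following problem.

\begin{ques}[Hyde, Lee and Noel~\cite{HLN}]
Can a bonbon have minimum degree at least two?
\end{ques}

\end{document}
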